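# Differential cuts and differential ghosts: a strict hierarchy, its collapse, and cut-free completeness

Claude

*Autonomous unpublished manuscript*

## Abstract

Platzer proved that differential induction with a differential cut is stronger than differential induction alone. We determine how many cuts are needed. Without auxiliary variables ("ghosts"), k cuts prove more than k−1 cuts, for every k. With linear ghosts, one cut always suffices. No cut is needed if the evolution domain is closed, and one cut can be necessary if it is open. We also prove that, without an evolution domain, every semialgebraic invariant of a polynomial differential equation follows from linear ghosts and a single differential induction. Earlier completeness theorems for these invariants use cuts and three further axioms.

## 1. Introduction

### 1.1 Previous results

The main theorem of Platzer [1] is that differential cuts (DC) strictly increase the power of differential induction (DI). It separates one cut from none, in a calculus without ghosts. Platzer also proves that ghosts (DG) add further power, and remarks that ghosts can replace the cut in his separating example. Ghorbal, Sogokon and Platzer [6] compare many other invariance rules.

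Liu, Zhan and Zhao [7] proved that semialgebraic invariance is decidable. Platzer and Tan [2, 3] proved that DI, DC and DG are complete for *algebraic* invariants. For *semialgebraic* invariants they obtain completeness, with arbitrary evolution domains, by adding axioms for local existence (Cont), uniqueness (Uniq) and real induction (RI). The recent complete rule of Panja and Platzer [4] rests on the same additional axioms. The converse barrier theorem of Ratschan [8] and the safety completeness theorem of Platzer and Qian [5] assume robustness.

To my knowledge, three questions have not been answered:

- Does each further cut add power?
- Can ghosts replace cuts in general?
- Are Cont, Uniq and RI needed to prove semialgebraic invariants?

### 1.2 The calculus

Polynomials have rational coefficients. We identify a first-order formula of real arithmetic with the set it defines. A *system* $\alpha$ is a polynomial differential equation $x'=f(x)$. A *constant* is a variable with derivative $0$. We write $\dot p=\nabla p\cdot f$, and $p^{(j)}$ for the $j$-th such derivative.

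An *extension* of $\alpha$ is obtained by repeatedly appending an equation $y'=ay+b$. Here $y$ is a new scalar variable, called a *ghost*, and $a,b$ are polynomials in the earlier variables. The ghosts exist as long as the solution of $\alpha$ does. A state of the extension lying over $x_0$ is a *lift* of $x_0$. Sets of states of $\alpha$ are identified with their preimages in an extension.

The triple $\{A\}\,\alpha\&Q\,\{B\}$ stands for $A\to[\alpha\&Q]B$: every solution that starts in $A$ and stays in the domain $Q$ stays in $B$. We omit $Q$ when it is *true*. The rules are as follows.

- **DI.** Infer $\{F\}\,\alpha\&Q\,\{F\}$ if $F$ is built with $\wedge,\vee$ from atoms $p\ge0$, $p>0$, $p=0$, and on $Q$ we have $\dot p\ge0$ for each inequality and $\dot p=0$ for each equation.
- **DC.** From $\{A\}\,\alpha\&Q\,\{C\}$ and $\{A\}\,\alpha\&(Q\wedge C)\,\{B\}$ infer $\{A\}\,\alpha\&Q\,\{B\}$.
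- **DG.** From $\{A\}\,(\alpha,y'=ay+b)\&Q\,\{B\}$ infer $\{\exists y\,A\}\,\alpha\&Q\,\{B\}$, if $y$ does not occur in $\alpha,a,b,Q,B$.
- **Consequence.** From $\{A_1\}\,\alpha\&Q\,\{B_1\}$ infer $\{A\}\,\alpha\&Q\,\{B\}$, if $A\cap Q\subseteq A_1$ and $B_1\cap Q\subseteq B$.
- **Combination.** From $\{A_i\}\,\alpha\&Q\,\{B_i\}$ for $i=1,2$ infer $\{A_1\circ A_2\}\,\alpha\&Q\,\{B_1\circ B_2\}$, where $\circ$ is $\wedge$ or $\vee$.

These are standard derived rules of differential dynamic logic. Differential weakening is DI for $0\ge0$ followed by Consequence.

The *rank* of a derivation is $0$ for DI. It is $r_1+r_2+1$ for DC with premises of ranks $r_1,r_2$. For the other rules it is the maximum rank of the premises. Thus the rank is at most the number of cuts.

The ghost-free sequent proofs of [1] translate into this calculus, with rank at most their number of differential cuts. Indeed, suppose $A\to[\alpha\&Q]B$ follows from finitely many triples by propositional logic, arithmetic and generalization. Fix a state in $A$. Declare a box formula true if one of those triples has the same system and domain, a precondition true at that state, and a postcondition implying that of the box. This valuation satisfies the triples and generalization, so it makes $[\alpha\&Q]B$ true. Hence the conclusion follows by Combination and Consequence.

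### 1.3 New results

**Theorem 1 (strict hierarchy).** For $k\ge1$, let $\alpha_k$ be the quadratic system
$$v_0'=0,\qquad u_i'=-v_{i-1}v_i,\qquad v_i'=v_{i-1}u_i\qquad(1\le i\le k),$$
and let $P_k$ be $v_0=0\wedge\dots\wedge v_k=0$. Then $\{P_k\}\,\alpha_k\,\{P_k\}$ has a ghost-free derivation with $k$ cuts. It has no ghost-free derivation of rank less than $k$, hence none with fewer than $k$ cuts.

**Theorem 2 (cut elimination with ghosts).**

(a) Every derivable triple with a closed domain has a derivation with no DC and a single DI.

(b) Every derivable triple has a derivation with a single DC, whose cut formula is an equation.

(c) Some triple with an open domain is derivable with one cut and no ghosts, but is not derivable without DC, whatever ghosts are used.

**Theorem 3 (cut-free completeness).** A semialgebraic set $P$ is forward invariant under $\alpha$ if and only if there are an extension of $\alpha$, with ghosts $y$, and polynomials $G_1,\dots,G_s$ such that
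$$P(x)\iff\exists y\ \bigwedge_i G_i(x,y)\ge0,\qquad\text{and}\qquad \dot G_i\ge0\ \text{ everywhere}.$$
Hence every valid triple $\{P\}\,\alpha\,\{P\}$ follows from ghosts and one DI, without DC, Cont, Uniq or RI.

In the calculus of [1], this is one use of its auxiliary variable rule DA and one use of DI. The set $P$ need not be open, closed, bounded or robustly invariant. The polynomials can be found by enumeration and quantifier elimination. I claim no bound on their size.

Theorems 1 and 2(c) each strengthen the main theorem of [1]. Theorem 3 strengthens the semialgebraic completeness theorems of [2, 3, 4] for proving invariance without a domain. That restriction is necessary:

**Proposition 4.** There are valid triples $\{P\}\,\alpha\&Q\,\{P\}$, one with $Q$ open and one with $Q$ closed, that are not derivable in the calculus above.

Several ingredients come from earlier work. Ghosts serve as integrating factors in [1, 2, 3]. Ideals of Lie derivatives are used in [3, 7, 10]. Platzer and Qian [5] split time into a short interval, treated by Taylor expansion, and the remainder. Averaging along trajectories is classical in converse Lyapunov theory. The main new tool is Lemma 8, which uses ghosts to merge several mutually dependent inequalities into one polynomial barrier.

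## 2. A normal form and the lower bounds

Given a system, a finite set $\mathcal F$ of polynomials and a state $z_0$, put
$$T(X)=\{z\in X:\ F(z)\ge F(z_0)\text{ for every }F\in\mathcal F\text{ with }\dot F\ge0\text{ on }X\}.$$
The operator $T$ is monotone in $X$ and shrinks when $\mathcal F$ grows. It satisfies $T(X)\subseteq X$ and never removes $z_0$.

**Lemma 5.** Suppose $\{A\}\,\alpha\&Q\,\{B\}$ has a derivation of rank at most $r$. Then there are an extension and a finite set $\mathcal F$ such that every $x_0\in A\cap Q$ has a lift $z_0$ with $T^{r+1}(Q)\subseteq B$. If the derivation is ghost-free, the extension is $\alpha$ itself.

*Proof.* Use induction on the derivation. For DI, let $\mathcal F$ consist of the polynomials in the atoms, with both signs for equations. Every atom true at $z_0$ is then true on $T(Q)$.

Consequence is immediate. For DG, choose a witness for $y$ as part of the lift.

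For a rule with two premises, combine the two extensions with disjoint ghosts and take the union of the two sets $\mathcal F$. This settles Combination. For DC, the first premise gives $T^{r_1+1}(Q)\subseteq Q\cap C$, and in particular $x_0\in C$. The second premise then gives
$$T^{r_1+r_2+2}(Q)\subseteq T^{r_2+1}(Q\cap C)\subseteq B.\qquad∎$$

**Proof of Theorem 1.** Cut in $v_0=0,\dots,v_{k-1}=0$ in this order. Each follows by DI on the domain given by its predecessors. Then DI proves $P_k$.

For the lower bound, substitute $v_0=\sin\theta_0$ and $(u_i,v_i)=(\cos\theta_i,\sin\theta_i)$. The system lifts to the torus flow
$$\theta_0'=0,\qquad\theta_i'=\sin\theta_{i-1}.$$
For $0\le j\le k$, let $\mathbb T_j$ be the invariant subtorus $\theta_0=\dots=\theta_{j-1}=0$, and let $X_j$ be its image in the state space. On $\mathbb T_j$ the vector field is divergence-free and $\theta_j'=0$. Let $z_0\in P_k$ be the image of $\theta=0$.

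Suppose $j<k$ and $\dot F\ge0$ on $X_j$. The integral of $\dot F$ over $\mathbb T_j$ is zero, so $\dot F=0$ there. We claim that the trigonometric polynomial $F|_{\mathbb T_j}$ depends only on $\theta_j$.

Otherwise let $l>j$ be the largest index on which it depends. For some $m\ne0$, the coefficient $c(\theta_j,\dots,\theta_{l-1})$ of $\exp(\mathrm i m\theta_l)$ is nonzero. It satisfies
$$\dot c+\mathrm i m\sin(\theta_{l-1})\,c=0.$$
Multiplication by $\sin\theta_{l-1}$ raises the highest frequency in $\theta_{l-1}$. The operation $c\mapsto\dot c$ does not, because $\theta_j',\dots,\theta_{l-1}'$ do not involve $\theta_{l-1}$. This contradiction proves the claim.

Thus $F=F(z_0)$ on $X_{j+1}$, and $X_{j+1}\subseteq T(X_j)$ for every $\mathcal F$. It follows that $X_k\subseteq T^k(\mathbb R^{2k+1})$. Since $X_k$ contains a point with $v_k=1$, Lemma 5 excludes rank at most $k-1$. ∎

**Proof of Theorem 2(c).** Take $\alpha$ to be $x'=y,\ y'=-x$, and
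$$Q=(x^2+y^2\ne1\ \vee\ y>0),\qquad P=(x^2+y^2=1\ \wedge\ x\ge0).$$
Cut in $x^2+y^2=1$, which DI proves. On the new domain $x'=y>0$, so DI proves $P$. This derives $\{P\}\,\alpha\&Q\,\{P\}$.

A derivation without DC would give a lift $z_0$ of $(0,1)$ with $T(Q)\subseteq P$. Since $Q$ is dense, $\dot F\ge0$ on $Q$ implies $\dot F\ge0$ everywhere. So $T(Q)$ contains every point of $Q$ on the unconstrained forward trajectory of $z_0$. One such point lies over $(-3/5,4/5)\notin P$, a contradiction. ∎

The last argument also applies to nonlinear ghosts, provided they exist along all forward solutions of $\alpha$.

## 3. Cut-free certificates

### 3.1 Standard facts

**(F1)** *Every semialgebraic set has the form $\{c:\exists d\ q(c,d)=0\}$ for a polynomial $q$.*

Eliminate quantifiers and negations. Replace $p\ge0$ by $p-d^2=0$ and $p>0$ by $pd^2-1=0$, with a new $d$ for each atom. Use sums of squares for $\wedge$ and products for $\vee$.

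**(F2)** *Any finitely many polynomials have a* majorant: *a polynomial $M\ge1$ that bounds their absolute values and satisfies $|\dot M|\le M^2/2$.*

Take $M=c(1+|x|^2)^d$, choosing first $d$ and then $c$ large.

**(F3)** *Let $C$ be closed and semialgebraic. Let $g,h$ be polynomials with $g\ge0$ on $C$ and $h>0$ on $C\cap\{g=0\}$. Then $h+Kg\ge0$ on $C$ for some polynomial $K\ge0$.*

The function equal to $\max(-h,0)/g$ where $g>0$, and to $0$ where $h>0$, is continuous and semialgebraic on $C$. Such a function on a closed semialgebraic set is bounded by some $c(1+|x|^2)^d$ [9, Proposition 2.6.2].

**(F4)** Call a polynomial $e\ge0$ a *gauge* if $|\dot e|\le Le$ for some polynomial $L\ge0$. Sums of gauges are gauges, and so are squares of first integrals. By Grönwall's inequality, a gauge vanishes everywhere or nowhere along a solution.

For any polynomial $p$ and all large $N$, Hilbert's basis theorem gives polynomials $g_j$ with
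$$p^{(N+1)}=\sum_{j\le N}g_j\,p^{(j)}.$$
Hence $\nu_p=\sum_{j\le N}(p^{(j)})^2$ is a gauge. The polynomial $p$ vanishes identically along the solution $x(t)$ from $x_0$ exactly when $\nu_p(x_0)=0$. For finitely many polynomials we use a common $N\ge1$.

The sign of $p(x(t))$ for small $t>0$ is the *initial sign* of $p$ at $x_0$. It is the sign of the first nonzero $p^{(j)}(x_0)$ with $j\le N$, or zero if there is none.

### 3.2 Certificates

A *$C$-certificate* for $\alpha$ is an extension together with a finite set $\mathcal G$ of polynomials such that $\dot G\ge0$ for all $G\in\mathcal G$, all $x\in C$ and all values of the ghosts. We omit $C$ when it is the whole space. The certificate *confines $x_0$ to $X$* if $x_0$ has a lift $z_0$ such that
$$\{z:\ G(z)\ge G(z_0)\text{ for all }G\in\mathcal G\}\subseteq X.$$

We use three observations freely.

- If two $C$-certificates confine $x_0$ to $X_1$ and $X_2$, then their union, with disjoint ghosts, confines $x_0$ to $X_1\cap X_2$.
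- A certificate for an extension of $\alpha$ is a certificate for $\alpha$.
- A constant $a$ can be *pinned* to its initial value by adding $a$ and $-a$ to $\mathcal G$.

**Lemma 6.** Suppose a $C$-certificate confines every point of a set $A$ to a semialgebraic set $B$. Then in some extension, with ghosts $y$, there is a conjunction $\psi$ of inequalities $G\ge0$, each with $\dot G\ge0$ on $C$, such that $A\subseteq\exists y\,\psi\subseteq B$.

*Proof.* The set of vectors $c=(c_G)$ with $\{z:G(z)\ge c_G\text{ for all }G\}\subseteq B$ is semialgebraic. Write it as $\exists d\ q(c,d)=0$. Add $c,d$ as constant ghosts and let $\psi$ be $-q^2\ge0\wedge\bigwedge_G G-c_G\ge0$. For $x_0\in A$, take $c_G=G(z_0)$. ∎

So we need one finite certificate, but the lift may depend on $x_0$ in any way.

**Lemma 7 (one barrier).** Let $C$ be closed and semialgebraic and let $e$ be a gauge. Let $W$ be a polynomial with $\dot W>0$ on $C\cap\{e=W=0\}$. Then some $C$-certificate confines every point of $\{e=0,\ W\ge0\}$ to that set.

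*Proof.* By (F3) there is $K\ge0$ with $\dot W+K(W^2+e)\ge0$ on $C$. Let $|\dot e|\le Le$ with $L\ge0$, and put $m=L+K+K(1+W^2)$. Add the ghosts
$$u'=\tfrac14(KW+m)u,\qquad v'=\tfrac14(KW-m)v,\qquad w'=-KWw.$$
Then $u^2v^2w$ is a first integral. The derivative of $u^4e$ is at least $Ku^4e$, and that of $-v^4e$ is at least $Kv^4e\ge0$. Hence $V=u^2v^2W+(u^4-v^4)e$ satisfies, on $C$,
$$\dot V\ \ge\ u^2v^2(\dot W+KW^2)+K(u^4+v^4)e\ \ge\ u^2v^2(\dot W+KW^2+Ke)\ \ge\ 0.$$

Take $\mathcal G=\{u^2v^2w,\ -v^4e,\ V\}$ and the lift $u=v=w=1$. The inequality $u^2v^2w\ge1$ gives $uv\ne0$. Then $-v^4e\ge0$ gives $e=0$, and $V\ge W(x_0)\ge0$ gives $W\ge0$. ∎

**Lemma 8 (merging inequalities).** Let $e$ be a gauge and let
$$O=\{e=0,\ F_1>0,\dots,F_k>0\}.$$
Suppose that $\dot F_i\ge-LF_i$ on $C\cap O$ for all $i$, where $L$ is a polynomial. Then there are an extension with ghosts including $u_1,\dots,u_k$, a gauge $\hat e$ and a polynomial $W$ such that $\hat O=\{\hat e=0,\ W\ge0\}$ has these properties.

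(a) $\hat O\subseteq O$, and every point of $O$ has a lift with $\hat e=0$, $W>0$ and all $u_i>0$.

(b) $\dot W>0$ on $C\cap\hat O$.

(c) On $\hat O$ we have $\frac12\le F_iu_i^2\le\frac32$ and $|\dot u_i|\le|u_i|\,|\dot F_i|/F_i$. Moreover, $\dot u_i$ is a polynomial multiple of $u_i$.

*Proof.* Let $M$ be a majorant of $k$, $2L$ and all $\dot F_i$. Add the ghosts
$$\lambda'=M\lambda,\qquad \eta'=-\tfrac12M\eta,\qquad w_i'=\lambda^{15}(1-F_iw_i),\qquad u_i'=-\tfrac12\dot F_iw_iu_i.$$
The ghost $w_i$ tracks $1/F_i$, and $u_i$ tracks $1/\sqrt{F_i}$. Put $r_i=1-F_iw_i$ and $\kappa_i=F_iu_i^2$, and define
$$\hat e=e+(\lambda\eta^2-1)^2,\qquad W=\tfrac14-\eta^2M-\sum_i\Big(\eta^2u_i^2+(\kappa_i-1)^2+\lambda^8r_i^2\Big).$$
Since $\lambda\eta^2$ is a first integral, $\hat e$ is a gauge.

On $\hat O$ we have $\eta^2=1/\lambda$, and each subtracted term lies in $[0,\frac14]$. Therefore
$$\lambda\ge4M\ge4,\qquad u_i^2\le\lambda/4,\qquad \tfrac12\le\kappa_i\le\tfrac32,\qquad |r_i|\le\tfrac12\lambda^{-4}.$$
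It follows that
$$F_i\ge2/\lambda,\qquad \tfrac12\le F_iw_i\le\tfrac32,\qquad 0<w_i\le\lambda.$$
This proves $\hat O\subseteq O$ and (c). To lift a point of $O$, take $w_i=1/F_i$, $u_i=F_i^{-1/2}$ and $\eta=\lambda^{-1/2}$, with $\lambda$ large. This proves (a).

On $C\cap\hat O$, the derivatives of the four kinds of terms satisfy
$$\begin{aligned}
\tfrac{d}{dt}(\eta^2M)&=\eta^2(\dot M-M^2)\le-\tfrac1{2\lambda},\\
\tfrac{d}{dt}(\eta^2u_i^2)&=-\eta^2u_i^2(M+\dot F_iw_i)\le-\eta^2u_i^2(M-2|L|)\le0,\\
\tfrac{d}{dt}(\kappa_i-1)^2&=2(\kappa_i-1)\dot F_iu_i^2r_i\le\tfrac12\lambda^{-2},\\
\tfrac{d}{dt}(\lambda^8r_i^2)&=\lambda^8\big((8M-2F_i\lambda^{15})r_i^2-2\dot F_iw_ir_i\big)\\
&\le\lambda^8\big(-\lambda^{14}r_i^2+\lambda^2|r_i|\big)\le\tfrac14\lambda^{-2}.
\end{aligned}$$
Thus $\dot W\ge\frac1{2\lambda}-\frac{k}{\lambda^2}$, which is positive because $\lambda\ge4k$. ∎

**Corollary 9.** Let $C$ be closed and semialgebraic and let $e$ be a gauge. Put
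$$O=\{e=0,\ \text{all }F_i>0\},\qquad O^+=\{e=0,\ \text{all }F_i\ge0\}.$$
Suppose each of the finitely many $F_i$ satisfies one of the following conditions.

- (I) $\dot F_i\ge-L_iF_i$ on $C\cap O$, for some polynomial $L_i$.
- (II) $\dot F_i>0$ on $C\cap O^+\cap\{F_i=0\}$.

Then some $C$-certificate confines every point of $O$ to $O$.

*Proof.* By (F3) on $C\cap O^+$, condition (II) implies (I). Let $L$ be a majorant of the $L_i$. Apply Lemma 8, and then Lemma 7 to $\hat e$ and $W$. ∎

## 4. Short times

Corollary 9 requires strict inequalities at the initial state. The next lemma handles solutions that start on a boundary.

**Lemma 10.** Let $p_1,\dots,p_m$ be polynomials in $x$. There is a certificate $\mathcal G$, whose ghosts include a clock $t'=1$, with the following property. Every $x_0$ has a lift $z_0$ with $t=0$, and a number $t_1>0$, such that the sets
$$Z_\eta=\{z:\ t\le t_1,\ \ G(z)\ge G(z_0)-\eta\text{ for all }G\in\mathcal G\}$$
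satisfy:

(a) $Z_\eta$ is compact for all small $\eta\ge0$.

(b) At each point of $Z_0$, either $t=0$ and $x=x_0$, or $t>0$ and every $p_i(x)$ has the initial sign of $p_i$ at $x_0$.

*Proof.* Take $N$ and $\nu_i=\nu_{p_i}$ from (F4). Add the clock and a vector $a$ of constants, and put $h=|x-a|^2$. Choose a polynomial $M(x,a)\ge1$ with
$$|\dot h|\le M,\qquad (p_i^{(N+1)})^2\le M,\qquad|\dot\nu_i|\le M\nu_i.$$
Add the ghost $u'=-Mu/2$ and write $U=u^2$, so that $\dot U=-MU$. The polynomials $-U\nu_i$ have nonnegative derivative.

Next let $H=Uh+(U-1)^2$. Then
$$\dot H\le MU(3-h-2U).$$
The right side is positive only if $h<3$ and $U<3/2$. There it is at most $5M$, which for $h<3$ is bounded by a polynomial $K(a)\ge0$. So $K(a)t-H$ has nonnegative derivative everywhere.

For $0\le j\le N$, put $n=N-j$ and
$$E_{ij}=\sum_{l=j}^N p_i^{(l)}(x)\frac{(-t)^{l-j}}{(l-j)!}-p_i^{(j)}(a).$$
The derivative telescopes to $\dot E_{ij}=p_i^{(N+1)}(x)\,(-t)^n/n!$. Hence
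$$\tfrac{d}{dt}(UE_{ij}^2)=U(-ME_{ij}^2+2E_{ij}\dot E_{ij})\le U\dot E_{ij}^2/M\le Ut^{2n}.$$
Define
$$G_{ij}=2t^{2n+1}+t^{4n+1}+(1-U)^{4N+3}-UE_{ij}^2.$$
Then
$$\dot G_{ij}\ge2t^{2n}+t^{4n}+U(1-U)^{4N+2}-Ut^{2n}.$$
This is nonnegative if $U\le2$. If $U>2$, it is nonnegative because $U(1-U)^{4N+2}\ge U^2/2$ and $t^{4n}+U^2/2\ge Ut^{2n}$.

Let $\mathcal G$ consist of $t$, the coordinates of $\pm a$, the polynomial $K(a)t-H$, and all $-U\nu_i$ and $G_{ij}$. Take the lift $t=0$, $a=x_0$, $u=1$. There $H$ and all $G_{ij}$ vanish.

For (a), note that $t$ and $a$ are bounded on $Z_\eta$. If $t_1$ and $\eta$ are small, then $H\le K(a)t+\eta\le\frac14$ on $Z_\eta$. This gives $\frac12\le U\le\frac32$ and $h\le\frac12$, so $Z_\eta$ is compact.

For (b), on $Z_0$ we have $a=x_0$, $t\ge0$ and $H\le K(x_0)t$. If $t=0$, then $U=1$ and $x=x_0$. In general $|1-U|=O(t^{1/2})$, with constants depending only on $x_0$. So $G_{ij}\ge0$ gives $E_{ij}=O(t^{N-j+1/2})$.

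Expand the polynomial $s\mapsto\sum_{l\le N}p_i^{(l)}(x)s^l/l!$ about $s=-t$ and evaluate it at $s=0$. This gives
$$p_i(x)=\sum_{j\le N}\big(p_i^{(j)}(x_0)+E_{ij}\big)\frac{t^j}{j!}=\sum_{j\le N}p_i^{(j)}(x_0)\frac{t^j}{j!}+O(t^{N+1/2}).$$
If $\nu_i(x_0)>0$, the first nonzero term determines the sign once $t_1$ is small enough. If $\nu_i(x_0)=0$, then $-U\nu_i\ge0$ gives $p_i(x)=0$. ∎

## 5. Cut elimination

The next proposition replaces a whole chain of cuts by one certificate.

**Proposition 11.** Let $C$ be closed and semialgebraic and let $e$ be a gauge. Suppose that on $C\cap\{e=0\}$ the polynomials $p_1,\dots,p_k$ satisfy
$$p_1>0,\ \dots,\ p_{i-1}>0\ \Longrightarrow\ \dot p_i\ge0\qquad(1\le i\le k).\tag{1}$$
Then there is a $C$-certificate with the following property. If $e(x_0)=0$, and $p_i(x_0)=0<\nu_{p_i}(x_0)$ for all $i$, then it confines $x_0$ to
$$\{e=0\}\cap\big(\neg C\cup\{p_1\ge0,\dots,p_k\ge0\}\big).$$

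*Proof.* Apply Lemma 10 to all $p_i$ and $\dot p_i$, obtaining $\mathcal G$. Fix such an $x_0$, with its $z_0$ and $t_1$, and put $Y_\eta=Z_\eta\cap C\cap\{e=0\}$.

At points of $Y_0$ with $t=0$, all $p_i$ vanish. At points of $Y_0$ with $t>0$, all $p_i$ are positive. Indeed, $p_i$ and $\dot p_i$ have the same nonzero initial sign, so the first negative $p_i$ would violate (1).

For parameters $\gamma$ and $\varepsilon$, write $\tau=\gamma t$ and
$$F_i=(1+\tau^2)p_i-\varepsilon(\tau-1).$$
Take $\gamma=3/t_1$. For small $\varepsilon>0$, all $F_i$ are positive on $Y_0$. This is clear where $\tau<1$, and it follows by compactness where $\tau\ge1$. By compactness again, they are positive on $Y_\eta$ for some $\eta>0$.

Put $c_G=G(z_0)-\eta$. The vector $\pi=(\gamma,\varepsilon,(c_G))$ then satisfies the following condition.

> (2) $\gamma>0$ and $\varepsilon>0$, and all $F_i$ are positive at every state with $x\in C$, $e=0$, $\tau\le3$ and $G\ge c_G$ for all $G\in\mathcal G$.

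This is a semialgebraic condition on $\pi$ that does not mention $x_0$. Write it as $\exists d\ q(\pi,d)=0$, and add $\pi,d$ as constant ghosts.

We apply Corollary 9 with the gauge $e+q^2$ and the polynomials $G-c_G$ and $F_i$. The polynomials $G-c_G$ satisfy (I). To check (II) for $F_i$, take a point of $C\cap O^+$ with $F_i=0$. By (2), $\tau>3$ there. So $F_j\ge0$ gives $p_j>0$ for every $j$, and (1) gives $\dot p_i\ge0$. Therefore
$$\dot F_i\ge\gamma(2\tau p_i-\varepsilon)=\gamma\varepsilon\,\frac{\tau^2-2\tau-1}{1+\tau^2}>0.$$

The lift of $x_0$ constructed above lies in $O$, since there $G-c_G=\eta$ and $F_i=\varepsilon$. So Corollary 9 confines it to $O$. Add $\mathcal G$ to this certificate and pin $\pi$. The resulting certificate does not depend on $x_0$.

A state in the confining set has $e=0$. Suppose it also has $x\in C$. If $t\le t_1$, it lies in $Y_0$, so all $p_i\ge0$. If $t>t_1$, then $\tau>3$, and $F_i>0$ gives $p_i>0$. ∎

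**Proof of Theorem 2(a) and (b).** Let $\{A\}\,\alpha\&Q\,\{B\}$ be derivable. Apply Lemma 5, and now write $x$ for all variables of the extension it provides. Every point of $A\cap Q$ has a lift $a$ with $T^{r+1}(Q)\subseteq B$.

List the members of $\mathcal F$ used in these $r+1$ steps, in order of first use, as $F_1,\dots,F_k$. With $p_j(x,a)=F_j(x)-F_j(a)$, we have
$$\dot p_i\ge0\ \text{ on }\ Q\cap\{p_j\ge0\text{ for }j<i\}\ \text{ for all }i,\qquad Q\cap\{\text{all }p_j\ge0\}\subseteq B.\tag{3}$$
Let $J$ be the set of $j$ for which $p_j$ does not vanish identically along the solution from $a$. Call the list together with $J$ a *case*. There are finitely many cases.

Fix a case. Condition (3) is semialgebraic in $a$, so write it as $\exists d\ q(a,d)=0$. Add $a,d$ as constant ghosts and define the gauge
$$e=q^2+\sum_{j\notin J}\nu_{p_j}.$$
On $Q\cap\{e=0\}$, the polynomials $p_j$ with $j\in J$ satisfy (1), and their nonnegativity implies $B$. Every initial point belonging to this case has a lift with $x=a$ and $e=0$. This lift satisfies the hypotheses on $x_0$ in Proposition 11.

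(a) If $Q$ is closed, apply Proposition 11 with $C=Q$ and take the union over all cases. This $Q$-certificate confines every point of $A\cap Q$ to $B\cup\neg Q$. Let $\psi$ be given by Lemma 6. Then DI for $\psi$, followed by Consequence and DG, derives the triple.

(b) For general $Q$, apply Proposition 11 with $C$ the closure of $Q\cap\{e=0\}$. This is allowed because (1) defines a closed set. For each case $\kappa$ we obtain a gauge $e_\kappa$ and a $(Q\cap\{e_\kappa=0\})$-certificate $\mathcal G_\kappa$.

Add constants $s_\kappa$ and form the gauge $e_*=\sum_\kappa s_\kappa^2e_\kappa$. The polynomials $\pm s_\kappa$ and $s_\kappa^2G$, for $G\in\mathcal G_\kappa$, form a $(Q\cap\{e_*=0\})$-certificate. For an initial point, set $s_\kappa=1$ for its own case and $s_\kappa=0$ for the others. This lift has $e_*=0$ and is confined to $B\cup\neg Q$. Apply Lemma 6 to the set of these lifts to obtain $\psi$.

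Let $|\dot e_*|\le Le_*$ with $L\ge0$, and add the ghosts $u'=-Lu$ and $v'=Lv$. The formula
$$\psi_0=(-u^2e_*\ge0\ \wedge\ uv-1\ge0)$$
is invariant by DI and implies $e_*=0$. From the precondition $\psi\wedge\psi_0$, cut in $e_*=0$. On the new domain, DI proves $\psi$, and Consequence gives $B$. Every point of $A\cap Q$ has a lift satisfying $\psi\wedge\psi_0$, so DG and Consequence finish the derivation. ∎

## 6. Completeness

Let $P$ be forward invariant, and let it be defined by sign conditions on $p_1,\dots,p_m$. We may assume $p_1=1$. Lemma 10 handles short times. For later times we build a barrier that measures, approximately, how much of a short piece of the trajectory through $x$ lies in $P$.

**Proposition 12.** There is a certificate for $(\alpha,t'=1)$ that, for every $x_0\in P$ and every $t_1>0$, confines $(x_0,0)$ to $\{t<t_1\}\cup P$.

*Proof.* Take $N$, $\nu_i=\nu_{p_i}$ and the cofactors $g_{ij}$ from (F4). For $J\subseteq\{1,\dots,m\}$ with $1\in J$, put
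$$e=\sum_{i\notin J}\nu_i,\qquad \Sigma=\{e=0,\ \nu_i>0\text{ for }i\in J\}.$$
These finitely many sets partition the state space, and each is invariant in both directions of time. It suffices to construct a certificate for one $J$ and all $x_0\in P\cap\Sigma$. From now on $i$ ranges over $J$.

On $\Sigma$, the indicator function of $P$ is $\chi((p_i(x))_i)$, where $\chi:\mathbb R^J\to\{0,1\}$ depends only on the signs of its arguments.

*Step 1: a smooth function on jets.* Let $V$ be the space of real polynomials in $s$ of degree at most $N$, with the Euclidean norm of the coefficient vector. Let $D=d/ds$, and let $S_s=\exp(sD)$ be the shift by $s$.

For $b\in(V\setminus0)^J$, call $s\in[-1,1]$ *exceptional* if $|b_i(s)|\le\theta\|S_sb_i\|$ for some $i$. Choose $\theta>0$ so that, for every $b$, the exceptional set has measure at most $0.01$. This is possible because $S_s$ is uniformly bounded for $|s|\le1$, and because of the Remez inequality [11, §5.1]:
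$$\max_{[-1,1]}|b_i|\le(8/|E|)^N\sup_E|b_i|\qquad\text{for }E\subseteq[-1,1]\text{ of measure }|E|>0.$$

Choose a smooth $\zeta:\mathbb R\to[0,1]$ that is $0$ near $0$ and $1$ outside $(-\theta,\theta)$. Define
$$\tilde\chi(b)=\chi\big((b_i(0))_i\big)\prod_i\zeta\!\left(\frac{b_i(0)}{\|b_i\|}\right),\qquad \Phi(b)=\int_{-1}^1(1-|s|)\,\tilde\chi(S_sb)\,ds.$$
Both functions are smooth on $(V\setminus0)^J$. Both are unchanged when any $b_i$ is multiplied by a positive number. In particular, $\|b_i\|\,\|\nabla_i\Phi(b)\|$ is bounded. Integration by parts gives
$$\Psi(b):=\sum_i\nabla_i\Phi(b)\cdot Db_i=\int_{-1}^1\operatorname{sgn}(s)\,\tilde\chi(S_sb)\,ds.$$

*Step 2: comparison with the trajectory.* For $x\in\Sigma$ and $\delta>0$, define the nonzero jets
$$\xi_i(x,\delta)=\sum_{j\le N}\frac{\delta^jp_i^{(j)}(x)}{j!}\,s^j\in V.$$
Add a constant $\gamma$. Choose a majorant $M(x,\gamma)$ that bounds $\gamma^2$, and that bounds $|f|$ and all $|g_{ij}|$ on the unit ball about $x$. We work under the condition $\delta M\le\varepsilon$, where $\varepsilon\in(0,1)$ is a small rational number. Below, $c$ denotes constants that depend only on $N$.

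The solution $x(\cdot)$ through $x$ exists and stays in that ball for times in $[-\delta,\delta]$. Along it, with $\delta$ fixed,
$$\delta\dot\xi_i=(D+\Delta_i)\xi_i,\qquad\|\Delta_i\|\le c\varepsilon.\tag{4}$$
Indeed, $\delta\dot\xi_i$ and $D\xi_i$ differ only in the coefficient of $s^N$. There the difference is
$$\frac{\delta^{N+1}p_i^{(N+1)}}{N!}=\delta\sum_{j\le N}g_{ij}\,\delta^{N-j}\frac{j!}{N!}\cdot\frac{\delta^jp_i^{(j)}}{j!}.$$

Write $\xi=\xi(x,\delta)$. By Grönwall's inequality and the boundedness of $S_s^{-1}$,
$$\|\xi_i(x(\delta s),\delta)-S_s\xi_i\|\le c\varepsilon\|S_s\xi_i\|\qquad(|s|\le1).$$
Take $\varepsilon$ so small that $c\varepsilon\le\theta$, and compare constant coefficients. If $s$ is not exceptional for $\xi$, then $p_i(x(\delta s))$ has the sign of $\xi_i(s)$ for every $i$. Hence
$$\tilde\chi(S_s\xi)=\mathbf 1_P(x(\delta s))\qquad\text{for non-exceptional }s.$$

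Since $P$ is invariant, the right side is nondecreasing in $s$. So it equals $\mathbf 1_{s>\sigma}$ almost everywhere, for some $\sigma\in[-1,1]$. We have $\sigma\le0$ if $x\in P$, and $\sigma\ge0$ if $x\notin P$. Consequently
$$\Big|\Phi(\xi)-\int_\sigma^1(1-|s|)\,ds\Big|\le0.01,\qquad\big|\Psi(\xi)-(1-|\sigma|)\big|\le0.01.$$
The integral equals $\frac78,\frac12,\frac18$ at $\sigma=-\frac12,0,\frac12$. Therefore
$$\begin{aligned}
x\in P&\ \Longrightarrow\ \Phi(\xi)\ge0.49,\\
x\notin P&\ \Longrightarrow\ \Phi(\xi)\le0.51,\\
0.2\le\Phi(\xi)\le0.8&\ \Longrightarrow\ \Psi(\xi)\ge0.49.
\end{aligned}\tag{5}$$

*Step 3: making the function polynomial.* Add the ghosts $\delta'=-M\delta$ and $\mu'=M\mu$. The variation of $\delta$ adds the diagonal matrix with entries $-j\delta M$ to $\Delta_i$, so (4) still holds, with a larger $c$. Since $\|\xi_i\|\,\|\nabla_i\Phi(\xi)\|$ is bounded, we can fix $\varepsilon$ so small that also
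$$\delta\,\tfrac{d}{dt}\Phi(\xi)\ge\Psi(\xi)-0.01.\tag{6}$$

Apply Lemma 8 with $C$ the whole space, the gauge $e+(\mu\delta-1)^2$, and the polynomials
$$\delta,\qquad\varepsilon-\delta M,\qquad n_i=\|\xi_i\|^2.$$
On the corresponding set $O$ we have $x\in\Sigma$. The hypothesis of the lemma holds there, because
$$\dot\delta=-M\delta,\qquad\tfrac{d}{dt}(\varepsilon-\delta M)=\delta(M^2-\dot M)\ge0,\qquad|\dot n_i|\le c\mu n_i,$$
the last by (4). We obtain $\hat e$, $W$ and $\hat O$.

Let $u_i$ be the ghost attached to $n_i$, and put $b_i=u_i\xi_i$. The coefficients of $b_i$ are polynomials in the state. By Lemma 8(c) and (4),
$$\tfrac12\le\|b_i\|^2\le\tfrac32,\qquad\delta\|\dot b_i\|\le c\qquad\text{on }\hat O.$$
By the Weierstrass theorem, $\Phi$ can be approximated together with its gradient, on the compact set $\{\frac12\le\|b_i\|^2\le\frac32\text{ for all }i\}$, by a polynomial $R$ with rational coefficients. Choose $R$ so that the polynomial $\rho=R(b)$ satisfies
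$$|\rho-\Phi(b)|\le0.01,\qquad\delta\,\big|\dot\rho-\tfrac d{dt}\Phi(b)\big|\le0.01\qquad\text{on }\hat O.$$

At a point of $\hat O$ with all $u_i\ge0$, the $u_i$ are in fact positive. So $\Phi(b)=\Phi(\xi)$ in a neighbourhood of that point. At such points, (5) and (6) give
$$\begin{aligned}
x\in P&\ \Longrightarrow\ \rho\ge0.48,\\
x\notin P&\ \Longrightarrow\ \rho\le0.52,\\
0.3\le\rho\le0.7&\ \Longrightarrow\ \delta\dot\rho\ge0.47.
\end{aligned}\tag{7}$$

*Step 4: a rising threshold.* Put
$$\tau=1+\gamma^2t,\qquad F=\tau(\rho-0.6)+0.2.$$
We apply Corollary 9 with the gauge $\hat e$ and the polynomials $W$, $u_i$ for $i\in J$, $3\tau-2$ and $F$. All but $F$ satisfy (I), by Lemma 8(b), Lemma 8(c) and $\dot\tau\ge0$.

To check (II) for $F$, take a point of $O^+$ with $F=0$. There $\tau\ge\frac23$, so $\rho=0.6-0.2/\tau$ lies in $[0.3,0.6]$. Also $\gamma^2\le M\le1/\delta$. By (7),
$$\dot F=\tau\dot\rho+\gamma^2(\rho-0.6)\ge\frac{\frac23\cdot0.47-0.3}{\delta}>0.$$
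Take the certificate given by Corollary 9, and pin $\gamma$.

Now let $x_0\in P\cap\Sigma$ and $t_1>0$. Set $t=0$ and $\gamma^2=2/t_1$. Choose $\delta>0$ with $\delta M<\varepsilon$, put $\mu=1/\delta$, and lift further by Lemma 8(a). At this lift $\hat e=0$, $W>0$, all $u_i>0$ and $\tau=1$. Also $F=\rho-0.4>0$ by (7).

So the lift is confined to states where (7) applies and $F>0$. If such a state has $t\ge t_1$, then $\tau\ge3$, and hence $\rho>0.6-0.2/3>0.52$. By (7), $x\in P$. ∎

**Proof of Theorem 3.** Suppose the $G_i$ exist. Lift a point of $P$ to a state with all $G_i\ge0$. The lifted solution exists as long as the original one, and the $G_i$ do not decrease along it. So the solution stays in $P$.

Conversely, let $P$ be invariant. Take the union of the certificates of Lemma 10 and Proposition 12, with a common clock and otherwise disjoint ghosts. Given $x_0\in P$, take $t_1$ from Lemma 10 and use the same $t_1$ in Proposition 12. Consider a state in the resulting confining set.

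- If $t\ge t_1$, then $x\in P$ by Proposition 12.
- If $t<t_1$, then by Lemma 10 either $x=x_0$, or the $p_i(x)$ have their initial signs at $x_0$. These are the signs taken along the solution from $x_0$ at small positive times, when that solution lies in $P$. In both cases $x\in P$.

So one certificate confines every point of $P$ to $P$. Lemma 6 with $A=B=P$ gives the required polynomials. ∎

## 7. Evolution domains obstruct completeness

**Proof of Proposition 4.**

*An open domain.* The triple $\{x<0\}\ (x'=1)\&(x\ne0)\ \{x<0\}$ is valid. Suppose it is derivable, and let $z_0$ be the lift of $-1$ given by Lemma 5. Let $\Gamma$ be the forward trajectory of $z_0$ with the point over $x=0$ removed.

If $\dot F\ge0$ on $\Gamma$, then $F$ is nondecreasing along the whole trajectory. Hence $T(\Gamma)=\Gamma$, and so $\Gamma\subseteq T^{r+1}(Q)\subseteq\{x<0\}$. This is false.

*A closed domain.* Take $x'=1,\ y'=y$, and
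$$P=\{(y-1)^2\le4x^2\},\qquad Q=P\cup\{x=0\}.$$
A solution that starts in $P$ and stays in $Q$ lies in $P$ at all times but at most one. Since $P$ is closed, the triple $\{P\}\,\alpha\&Q\,\{P\}$ is valid.

Suppose it is derivable. Let $z_0$ be the lift of $(-1,\exp(-1))$ given by Lemma 5, and let $z(t)$, $0\le t\le1$, be its solution. This solution lies in $Q$. By induction it lies in every $T^j(Q)$, and every $F$ used in forming $T^{r+1}(Q)$ is nondecreasing along it. So each such $F$ is either constant along it or satisfies $F(z(1))>F(z_0)$.

Let $Y$ be the common zero set of the gauges $\nu_{F-F(z_0)}$ for those $F$ that are constant along the solution. Here we use (F4) with real coefficients. The set $Y$ is algebraic, is invariant in both directions of time, and contains the solution. Near $z(1)$ we have $Y\cap Q\subseteq T^{r+1}(Q)\subseteq P$. So points of $Y$ near $z(1)$ with $x=0$ have $y=1$.

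Flowing to $x=0$ now shows that all points of $Y$ in a small ball about $z(1)$ satisfy $y=\exp x$. Their projection to the plane is a semialgebraic subset of the graph of $\exp$ that contains an arc of it. This is impossible, because $\exp$ is not an algebraic function. ∎
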